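\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{{\mathbf{G}_m}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\DVect}{\mathrm{DVect}}
\newcommand{\quo}[1]{{{}^\circ{#1}}}
\newcommand{\vb}[1]{\langle #1\rangle}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}

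\title[A short proof of derived Fourier involutivity]{A short proof of involutivity for the derived homogeneous Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khan has shown that Laumon's homogeneous Fourier transform is involutive, up to an invertible twist, on derived vector bundles of arbitrary amplitude and in any topological weave.
We give a short proof in the same generality.
It starts from the standard properties of the six operations, and appeals neither to the contraction lemma for stacks nor to any special case of involutivity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $E$ be a derived vector bundle, that is, the total space of a perfect complex on a derived Artin stack $S$.
Extending a construction of Laumon \cite{Laumon}, Khan \cite{Khan} defined a Fourier transform
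\[ \FT_E : \D^{\Gm}(E) \to \D^{\Gm}(E^\vee) \]
and proved that
\[ \FT_{E^\vee}\circ\FT_E \simeq (-)\otimes \pi_E^*\sL^E \]
for a canonical $\otimes$-invertible object $\sL^E\in\D^\Gm(S)$.
The square of the transform is convolution with $\sK_E:=\FT_{E^\vee}(\un)$.
The heart of the theorem is therefore Khan's \emph{cosupport property} $\sK_E\simeq 0_{E,!}\sL^E$.
The zero section $0_E$ need not be an immersion, so this cannot be verified by showing that $\sK_E$ vanishes on an open substack.

The proof in \cite{Khan}, which also appears in \cite[\S 8]{FK}, has four stages.
The convolution formula is deduced from a K\"unneth formula for $*$-direct images and a stratum-by-stratum computation on $[\A^1/\Gm]^2$.
Involutivity is then proved in amplitude $\leqslant 0$.
That case is combined with functoriality of the transform to show, on an atlas of $E$, that the counit $0_{E,!}0_E^!\sK_E\to\sK_E$ is invertible.
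A last computation shows that $\sL^E$ is invertible.
Three of these stages use the contraction lemma for Artin stacks, which is adapted from \cite[Thm.~C.5.3]{DG}.

We keep the reduction to $\sK_E$, and obtain the theorem from three observations.

\begin{enumerate}
\item \emph{Being a $!$-direct image from the zero section is a local condition on the base.}
The $!$-direct images of a sheaf $\sK$ under the maps $x\mapsto tx$ form a family over $\A^1$ joining $0_{E,!}\pi_{E,!}\sK$ to $\sK$.
If $\sK$ comes from the zero section then the family is constant, and constancy is a local property.
This takes the place of the contraction lemma.
It also means that arbitrary local isomorphisms suffice: we never have to compare them with each other or with a counit.

\item \emph{Locally, $\sK_E$ is computed by exchanging two integrals.}
Over an affine base there is a smooth linear map $\phi:A\to E$ with $A^\vee$ smooth.
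We push the Fourier kernel of $A$ forward from $A\times_S A^\vee$ to $E$.
Integrating first along $\phi$ gives $\sK_E$, and integrating first along $A^\vee$ gives $0_{E,!}\un$, in both cases up to a Thom twist.
This proves cosupport and invertibility of $\sL^E$ together, in all amplitudes at once.

\item \emph{A sheaf on $[\A^1/\Gm]$ with vanishing integral is determined by its restriction to the open point.}
The identity behind the convolution formula can therefore be checked at a single point of $[\A^1/\Gm]^2$.
\end{enumerate}

Several ingredients come from earlier work.
The product formula (Lemma~\ref{lem:product}) and its use to compute the square are Laumon's \cite[\S 3]{Laumon}.
We give a different proof of the formula, but Sect.~\ref{sec:square} follows \cite[\S 3]{Khan}.
The formulation of the cosupport property, and the idea of taking $\sL^E$ as the twist, are Khan's.
Observation (2) rests on orthogonality of characters (Lemma~\ref{lem:orth}).
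For the Artin--Schreier kernel on derived vector bundles, this is used by Feng--Yun--Zhang \cite[\S A.2.2]{FYZ} and by Zhou \cite[Lem.~5.4]{Zhou}.
Those authors go on to glue the isomorphisms given by local presentations (see \cite[\S A.3]{FYZ}), a step which observation (1) makes unnecessary for Khan's theorem.
Comparing the fibres at $0$ and $1$ of a family over $\A^1$ is a familiar device in the study of $\Gm$-actions, see e.g.\ \cite[\S 4.1]{DGBraden}.
Finally, observation (3) is a form of the contraction lemma for a line, which we prove directly.

\subsection*{Outline}

Sect.~\ref{sec:main} contains the definition and the statements.
Sect.~\ref{sec:line} treats the kernel on $[\A^1/\Gm]$, and Sect.~\ref{sec:square} reduces involutivity to cosupport.
Cosupport is proved over an affine base in Sect.~\ref{sec:local} and in general in Sect.~\ref{sec:global}.
No result of \cite{Khan} is assumed.

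\subsection*{Conventions and notation}

\subsubsection*{Sheaves}

The setting is that of \cite{Khan}.
Thus $\D$ is a topological weave \cite{Weaves}, extended to stacks as in \cite{Lisse}.
Betti sheaves, \'etale sheaves, motives and motivic spectra are examples.
\emph{Stack} means derived Artin stack, or derived Nis-Artin stack if $\D$ lacks \'etale descent.
All fibre products are derived.

A \emph{cover} is a family of smooth morphisms which jointly admit \'etale-local (resp.\ Nisnevich-local) sections.
Covers are stable under base change and composition, and every stack has a cover by affine derived schemes.
We use the following standard properties of $\D$.

\begin{enumerate}
\item[(D1)] \emph{Base change.}
For $f$ locally of finite type, $f_!$ commutes with $*$-inverse images and satisfies the projection formula.
The functors $f_*$ commute with smooth $*$-inverse images.
\item[(D2)] \emph{Localization.}
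A closed immersion $i$ with open complement $j$ gives exact triangles
$j_!j^*\to\id\to i_!i^*$ and $i_!i^!\to\id\to j_*j^*$.
\item[(D3)] \emph{Poincar\'e duality.}
For $f$ smooth, $f^!\simeq f^*(-)\vb{T_f}$.
Here the Thom twist $\vb{T_f}$ by the relative tangent complex is the tensor product with an invertible object.
\item[(D4)] \emph{Homotopy invariance.}
If $f$ is the projection of a vector bundle, then $f^*$ is fully faithful.
\item[(D5)] \emph{Locality.}
Invertibility of a morphism and $\otimes$-invertibility of an object can be tested on a cover.
\end{enumerate}

\subsubsection*{Equivariant sheaves}

For a stack $X$ with $\Gm$-action we put $\quo X=[X/\Gm]$ and $\D^\Gm(X)=\D(\quo X)$.
The quotient map $X\to\quo X$ is a cover.
An equivariant morphism and the induced morphism of quotients are given the same name.
Base stacks carry the trivial action, so that $\quo S=B\Gm\times S$.

\subsubsection*{Derived vector bundles}

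We identify $E\in\DVect(S)$ with its perfect complex of sections, and \emph{amplitude} means homological Tor-amplitude of that complex.
The projection is $\pi_E$ and the zero section is $0_E$.
The group $\Gm$ acts by scaling.
A point of $\quo E$ is a line bundle $L$ with a linear map $L\to E$, so $\quo E$ is itself a derived vector bundle over $\quo S$.

If $B$ has amplitude $\geqslant0$, i.e.\ is connective, then $\pi_B$ is smooth, and the zero section of $B^\vee=\operatorname{Spec}\operatorname{Sym}(B)$ is a closed immersion.
We write $\vb B$ for the Thom twist by the bundle $\quo B\to\quo S$, on any stack over $\quo S$, and $\vb{-B}$ for its inverse.
On a product $\quo X\times_S\quo Y$, these twists are taken through the \emph{first} factor.

The following extension of (D4) is standard (cf.\ \cite[Prop.~A.10]{Virtual}).

\begin{lem}\label{lem:htp}
Let $\phi:A\to E$ be a morphism in $\DVect(S)$ whose fibre $B$ has amplitude $\geqslant0$.
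Then every point $x\in E(T)$ with $T$ affine lifts to $A$, and a lift identifies $T\times_EA$ with $B_T$.
Moreover, $\phi_!\un\simeq\un\vb{-B}$ in $\D(\quo E)$.
\end{lem}

\begin{proof}
The obstruction to lifting lies in $\pi_{-1}\Gamma(T,B)=0$, and the identification is translation by the lift.
Thus $\phi$ is smooth, with tangent complex pulled back from $B$.
By (D3) and the projection formula, it remains to see that $\phi^*$, and hence $\phi^!$, is fully faithful.

By (D1) and (D5), it is enough to treat $\pi_B^*$ over an affine base.
Say $B$ has amplitude $[0,n]$.
The case $n=0$ is (D4).
For $n>0$, choose a vector bundle $V$ and a map $g:V\to B$ which is surjective on $\pi_0$.
Its fibre has amplitude $[0,n-1]$, so $g^*$ is fully faithful by induction.
Since $g^*\pi_B^*=\pi_V^*$ is fully faithful, so is $\pi_B^*$.
\end{proof}

\section{Definition and statements}\label{sec:main}

\subsection{Definition}

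Let $S$ be a stack and $E\in\DVect(S)$.
Write $j:S=\quo{\mathbf G_{m,S}}\to\quo{\A^1_S}$ for the open immersion, and set
\[ \Psi:=j_*\un[-1]\in\D(\quo{\A^1_S}). \]
For a function $f$ on a stack $X$ over $S$, we denote by $\Psi(f)\in\D(X)$ the inverse image of $\Psi$ along $X\xrightarrow{f}\A^1_S\to\quo{\A^1_S}$.
For example, $\Psi(1)=\un[-1]$.

The pairing $(x,\xi)\mapsto\xi(x)$ induces a morphism $\ev:\quo E\times_S\quo{E^\vee}\to\quo{\A^1_S}$, which takes the tensor product of the two underlying line bundles.
Put $\sP_E:=\ev^*\Psi$.
The \emph{homogeneous Fourier transform} is
\[ \FT_E:\D(\quo E)\to\D(\quo{E^\vee}),\qquad \sF\mapsto\pr_{2,!}(\pr_1^*\sF\otimes\sP_E). \]
This is the functor of \cite[\S 1.1]{Khan}, with the shift $[-1]$ moved into the kernel.
Exchanging the factors carries $\sP_E$ to $\sP_{E^\vee}$.
We set
\[
\sK_E:=\FT_{E^\vee}(\un)=\pr_{1,!}\sP_E\in\D(\quo E),
\qquad
\sL^E:=\pi_{E,!}\sK_E\in\D(\quo S).
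\]
By (D1), all these objects commute with smooth base change in $S$.

\subsection{Involutivity}

The following is \cite[Lem.~1.5, Thm.~1.7, Cor.~1.11]{Khan}.

\begin{thm}\label{thm:invol}
For every stack $S$ and every $E\in\DVect(S)$, the object $\sL^E$ is $\otimes$-invertible, and there is a canonical isomorphism
\[ (-)\otimes\pi_E^*\sL^E\simeq\FT_{E^\vee}\FT_E(-) \]
of endofunctors of $\D^\Gm(E)$.
The functor $\FT_E$ is an equivalence with inverse $\FT_{E^\vee}(-)\otimes\pi_E^*(\sL^E)^{\otimes-1}$.
\end{thm}

The proof is in Subsect.~\ref{ssec:invol}.

\subsection{Cosupport}

The theorem will be deduced from the next statement (cf.\ \cite[Prop.~1.27]{Khan}).

\begin{prop}\label{prop:cosupp}
For every $E\in\DVect(S)$, the object $\sL^E$ is $\otimes$-invertible and there is a canonical isomorphism $0_{E,!}\sL^E\simeq\sK_E$.
\end{prop}

The proof is in Subsect.~\ref{ssec:cosupp}.

\section{Computations on \texorpdfstring{$\quo{\A^1}$}{A1/Gm}}\label{sec:line}

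\subsection{Sheaves with vanishing integral}

For a stack $T$, consider the line bundle $p:\quo{\A^1_T}\to\quo T$.
Let $i$ be its zero section and $j:T\to\quo{\A^1_T}$ the complement, and put $q=p\circ j:T\to\quo T$.

\begin{lem}\label{lem:line}
An object $\sM\in\D(\quo{\A^1_T})$ satisfies $p_!\sM=0$ if and only if the unit $\sM\to j_*j^*\sM$ is invertible.
\end{lem}

\begin{proof}
The counit $p_!p^!\to\id$ is invertible by (D3) and (D4).
Its composite with $p_!i_!i^!p^!\to p_!p^!$ is the counit for $p\circ i=\id$, so the latter map is invertible as well.
By localization, $p_!j_*j^*p^!=0$.
The functor $j^*p^!$ is an invertible twist of $q^*$, and is essentially surjective because $q$ has a retraction.
Hence $p_!j_*=0$, which proves ``if''.

Conversely, the fibre of the unit is killed by $j^*$, so it has the form $i_!\sN$.
If $p_!\sM=0$, then $\sN\simeq p_!i_!\sN$ is the fibre of a map between zero objects.
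\end{proof}

In particular $p_!\Psi=0$.
This has two well-known consequences (cf.\ \cite[Lem.~1.4]{Laumon} and \cite[Prop.~1.4]{Khan}).

\begin{cor}\label{cor:line}\leavevmode
\begin{enumerate}
\item[(i)] Let $u,v$ be functions on a stack $X$ over $S$, with $u$ invertible, and let $s$ be the coordinate on $\A^1$.
Then the $!$-direct image of $\Psi(us+v)$ along $X\times\A^1\to X$ is zero.
\item[(ii)] For the zero bundle we have $\FT_0\simeq o^*$, where $o:\quo S\to\quo S$ sends a line bundle to its dual.
\end{enumerate}
\end{cor}

\begin{proof}
(i) After a change of coordinate we have $u=1$ and $v=0$.
The direct image is then a base change of $p_!\Psi=0$.

(ii) Applying $p_!$ to the triangle $j_!\un[-1]\to\Psi\to i_!i^*\Psi$ gives $i^*\Psi\simeq q_!\un$.
For the zero bundle, $\ev=i\circ\mu$, where $\mu:\quo S\times_S\quo S\to\quo S$ is the tensor product.
The base change of $q$ along $\mu$ is $(o,\id):\quo S\to\quo S\times_S\quo S$.
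Thus $\sP_0\simeq(o,\id)_!\un$, and the projection formula gives the claim.
\end{proof}

\subsection{The product formula}

Let $c:\quo{\A^2_S}\to\quo{\A^1_S}\times_S\quo{\A^1_S}$ be induced by the two projections, and let $e:\quo{\A^2_S}\to\quo{\A^1_S}$ be induced by $(a,b)\mapsto a-b$.

\begin{lem}\label{lem:product}
There is a canonical isomorphism $\Psi\boxtimes\Psi\simeq c_!e^*\Psi$.
\end{lem}

\begin{proof}
Call a sheaf $\sM$ on $\quo{\A^1_S}\times_S\quo{\A^1_S}$ \emph{acyclic} if it is killed by both $(p\times\id)_!$ and $(\id\times p)_!$.
In that case $p_!(j\times\id)^*\sM=0$ by base change.
Applying Lemma~\ref{lem:line} to $\sM$ with $T=\quo{\A^1_S}$, and then to $(j\times\id)^*\sM$ with $T=S$, we find that the unit
\[ \sM\to(j\times j)_*(j\times j)^*\sM \]
is invertible.
So it suffices to show that both sides are acyclic, and to identify their restrictions along $j\times j$.

The sheaf $\Psi\boxtimes\Psi$ is acyclic by (D1), since $p_!\Psi=0$.
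Its restriction is $\un[-2]$.

The base change of $c$ to the cover $\A^2_S$ is the projection $g:\A^2_S\times\Gm\to\A^2_S$, whose source maps to $\quo{\A^2_S}$ by $(a,b,t)\mapsto(a,tb)$.
Hence $c_!e^*\Psi$ pulls back to $g_!\Psi(a-tb)$.
Both $a$ and $b$ have invertible coefficients in $a-tb$.
Integrating first in $a$, resp.\ in $b$, we see from Corollary~\ref{cor:line}(i) that $c_!e^*\Psi$ is acyclic.
Its restriction along $j\times j$ is obtained by setting $a=b=1$, so it is the $!$-direct image $\sG$ of $\Psi(1-t)$ along $\mathbf G_{m,S}\to S$.
The corresponding direct image from $\A^1_S$ vanishes, again by Corollary~\ref{cor:line}(i).
Localization at $t=0$ thus gives an exact triangle $\sG\to0\to\Psi(1)$, whence $\sG\simeq\un[-2]$.
\end{proof}

\section{Involutivity from cosupport}\label{sec:square}

\subsection{The square as a convolution}

Put $W=\quo{(E\times_SE)}$.
Let $w_1,w_2,e:W\to\quo E$ be induced by the maps sending $(x,y)$ to $x$, $y$ and $x-y$, respectively.

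\begin{lem}\label{lem:square}
There is a canonical isomorphism, natural in $\sF\in\D(\quo E)$,
\[ \FT_{E^\vee}\FT_E(\sF)\simeq w_{1,!}(w_2^*\sF\otimes e^*\sK_E). \]
\end{lem}

\begin{proof}
The formula $(x,y,\xi)\mapsto(\xi(x),\xi(y))$ defines both horizontal arrows of a square
\[
\begin{tikzcd}
W\times_S\quo{E^\vee}\ar{r}{m'}\ar{d}[swap]{c'} & \quo{\A^2_S}\ar{d}{c}\\
\quo E\times_S\quo E\times_S\quo{E^\vee}\ar{r}{m} & \quo{\A^1_S}\times_S\quo{\A^1_S}.
\end{tikzcd}
\]
Let $L_x,L_y,L_\xi$ be the three line bundles on the lower left corner.
Then $c'$ parametrizes isomorphisms $L_x\simeq L_y$, while the base change of $c$ parametrizes isomorphisms $L_x\otimes L_\xi\simeq L_y\otimes L_\xi$.
So the square is cartesian.
By linearity of $\xi$ we also have $e\circ m'\simeq\ev\circ(e\times\id)$.
Now (D1) and Lemma~\ref{lem:product} give
\begin{align*}
\FT_{E^\vee}\FT_E(\sF)
&\simeq\pr_{1,!}\big(\pr_2^*\sF\otimes m^*(\Psi\boxtimes\Psi)\big)\\
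&\simeq\pr_{1,!}\big(\pr_2^*\sF\otimes c'_!(e\times\id)^*\sP_E\big)\\
&\simeq w_{1,!}\big(w_2^*\sF\otimes\pr_{W,!}(e\times\id)^*\sP_E\big),
\end{align*}
where $\pr_W:W\times_S\quo{E^\vee}\to W$ is the projection.
Finally, $\pr_{W,!}(e\times\id)^*\sP_E\simeq e^*\sK_E$ by base change.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:invol}}\label{ssec:invol}

Assume Proposition~\ref{prop:cosupp}.
The base change of $0_E$ along $e$ is the map $\delta:\quo E\to W$ induced by the diagonal of $E$.
Hence $e^*\sK_E\simeq\delta_!\pi_E^*\sL^E$.
Since $w_1\delta=w_2\delta=\id$, Lemma~\ref{lem:square} and the projection formula give
\[
\FT_{E^\vee}\FT_E(\sF)\simeq w_{1,!}\delta_!(\delta^*w_2^*\sF\otimes\pi_E^*\sL^E)\simeq\sF\otimes\pi_E^*\sL^E.
\]
As $\sL^E$ is invertible, $\FT_{E^\vee}\FT_E$ is an equivalence.
So is $\FT_E\FT_{E^\vee}$, by the same statement for $E^\vee$.
Therefore $\FT_E$ is an equivalence, with the stated inverse.
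\qed

\section{Cosupport over an affine base}\label{sec:local}

\subsection{Orthogonality}

\begin{lem}\label{lem:orth}
Let $\phi:A\to E$ be a morphism in $\DVect(S)$ whose fibre $B$ has amplitude $\geqslant0$.
Then on $\quo E\times_S\quo{A^\vee}$ we have
\[ (\phi\times\id)_!\sP_A\simeq(\id\times\phi^\vee)_!\sP_E\vb{-B}. \]
\end{lem}

\begin{proof}
The map $\phi^\vee$ is a base change of the zero section of $B^\vee$, hence a closed immersion.
Consider the cartesian square
\[
\begin{tikzcd}[column sep=large]
\quo A\times_S\quo{E^\vee}\ar{r}{\id\times\phi^\vee}\ar{d}[swap]{\phi\times\id} & \quo A\times_S\quo{A^\vee}\ar{d}{\phi\times\id}\\
\quo E\times_S\quo{E^\vee}\ar{r}{\id\times\phi^\vee} & \quo E\times_S\quo{A^\vee}.
\end{tikzcd}
\]
By definition of the transpose, $\sP_A$ and $\sP_E$ have the same inverse image on the upper left corner.
So (D1) and Lemma~\ref{lem:htp} give
\[
(\id\times\phi^\vee)^*(\phi\times\id)_!\sP_A
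\simeq(\phi\times\id)_!(\phi\times\id)^*\sP_E
\simeq\sP_E\vb{-B}.
\]
By localization, it remains to show that $(\phi\times\id)_!\sP_A$ vanishes on the open complement of $\quo E\times_S\quo{E^\vee}$.

That complement has a cover by affines $T$, mapping to it through points $(x,\xi)\in E(T)\times_{S(T)}A^\vee(T)$ for which $\xi|_B:B_T\to\mathscr O_T$ is surjective on $\pi_0$.
Since $T$ is affine, $\xi|_B$ splits.
Thus $B_T\simeq B'\times\A^1$, with $\xi|_B$ the coordinate $s$ on $\A^1$.
By Lemma~\ref{lem:htp}, a lift $a\in A(T)$ of $x$ identifies the base change of $\phi\times\id$ to $T$ with the projection $B'\times\A^1\to T$.
Under this identification $\sP_A$ becomes $\Psi(s+\xi(a))$.
Its $!$-direct image to $B'$ is already zero, by Corollary~\ref{cor:line}(i).
\end{proof}

\subsection{Computation of \texorpdfstring{$\sK_E$}{K}}

\begin{prop}\label{prop:local}
If $S$ is affine and $E\in\DVect(S)$, then $\sK_E\simeq0_{E,!}\sN$ for some $\otimes$-invertible $\sN\in\D(\quo S)$.
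\end{prop}

\begin{proof}
Choose a fibre sequence $B\to A\xrightarrow{\phi}E$ with $A$ of amplitude $\leqslant0$ and $B$ of amplitude $\geqslant0$.
This is a stupid truncation: $A$ is built by attaching finitely many free cells in degrees $\leqslant0$, from the lowest degree upwards, until the cofibre of $\phi$ is $1$-connective.

Apply Lemma~\ref{lem:orth} to $\phi$, and take the $!$-direct image to the first factor $\quo E$.
The result is
\[ \phi_!\sK_A\simeq\sK_E\vb{-B}. \]
The lemma also applies to $A^\vee\to0$, whose fibre $A^\vee$ has amplitude $\geqslant0$ and whose transpose is $0_A$.
It gives $(\pi_{A^\vee}\times\id)_!\sP_{A^\vee}\simeq(\id\times0_A)_!\sP_0\vb{-A^\vee}$ on $\quo S\times_S\quo A$.
Taking the $!$-direct image to the second factor and using Corollary~\ref{cor:line}(ii), we get
\[ \sK_A\simeq0_{A,!}\FT_0(\un\vb{-A^\vee})\simeq0_{A,!}\,o^*(\un\vb{-A^\vee}). \]
Since $\phi\circ0_A=0_E$, the claim holds with $\sN=o^*(\un\vb{-A^\vee})\vb B$.
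\end{proof}

\section{Cosupport over a general base}\label{sec:global}

\subsection{A local criterion}

No equivariance is involved in the next lemma.

\begin{lem}\label{lem:glue}
Let $\pi:V\to X$ be a derived vector bundle over a stack, with zero section $z$.
Let $\sC\subseteq\D(V)$ be the full subcategory of objects which lie in the essential image of $z_!$ after base change to each member of some cover of $X$.
Then there is a canonical isomorphism $z_!\pi_!\sK\simeq\sK$, natural in $\sK\in\sC$.
\end{lem}

\begin{proof}
Let $\rho:\A^1\times V\to V$ be the projection, and let $h$ be the endomorphism $(t,x)\mapsto(t,tx)$ of $\A^1\times V$.
For $\sK\in\D(V)$ put
\[ \sM:=h_!\rho^*\sK. \]
The fibres of $h$ over $t=0$ and $t=1$ are $z\circ\pi$ and $\id$.
By base change, the counit $\varepsilon:\rho^*\rho_*\sM\to\sM$ therefore restricts at $t=0$ and $t=1$ to natural maps
\[ z_!\pi_!\sK\longleftarrow\rho_*\sM\longrightarrow\sK. \]
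It suffices to prove that $\varepsilon$ is invertible when $\sK\in\sC$.

The formation of $\varepsilon$ commutes with smooth base change in $X$, so by (D5) we may assume that $\sK\simeq z_!\sN$.
Then $\rho^*\sK$ is a $!$-direct image along $\id\times z$.
Since $h\circ(\id\times z)\simeq\id\times z$, it follows that $\sM\simeq\rho^*\sK$.
The counit is invertible on such an object, because $\rho^*$ is fully faithful by (D4).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cosupp}}\label{ssec:cosupp}

Choose a cover of $S$ by affines $S_\alpha$, and let $E_\alpha$ be the base change of $E$.
By Proposition~\ref{prop:local}, the restriction of $\sK_E$ to $\quo{E_\alpha}$ is isomorphic to $0_{E_\alpha,!}\sN_\alpha$ with $\sN_\alpha$ invertible.
Lemma~\ref{lem:glue}, applied to the bundle $\quo E\to\quo S$, now gives a canonical isomorphism
\[ 0_{E,!}\sL^E=0_{E,!}\pi_{E,!}\sK_E\simeq\sK_E. \]
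The restriction of $\sL^E$ to $\quo{S_\alpha}$ is $\pi_{E_\alpha,!}0_{E_\alpha,!}\sN_\alpha\simeq\sN_\alpha$, so $\sL^E$ is invertible by (D5).
This proves Proposition~\ref{prop:cosupp}, and with it Theorem~\ref{thm:invol}.
\qed

\begin{rem}
The isomorphism of Theorem~\ref{thm:invol} involves no choices.
The covers, truncations, lifts and splittings above serve only to verify that the globally defined morphism $\varepsilon$ and the globally defined object $\sL^E$ are invertible.
\end{rem}

\begin{rem}
The formulations in \cite{Khan} that involve $0_E^!$ follow formally.
Since $\pi_!z_!\simeq\id$, Lemma~\ref{lem:glue} shows that $z_!:\D(X)\to\sC$ is an equivalence.
In particular $0_{E,!}$ is fully faithful, and $\sK_E$ lies in its essential image.
Hence the counit $0_{E,!}0_E^!\sK_E\to\sK_E$ is invertible.
Applying $\pi_{E,!}$ to it gives the second description $\sL^E\simeq0_E^!\FT_{E^\vee}(\un)$ of the twist.
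\end{rem}

\end{document}
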